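\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\title[Isoperimetry in flat three-tori]{Isoperimetry in flat three-tori:\\ the sphere--cylinder transition for every lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine exactly when a ball solves the isoperimetric problem in an
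arbitrary flat three-torus. If $\ell$ is the length of a shortest closed
geodesic, this happens if and only if the radius is at most $\ell/3$.
Balls are the only minimizers below the corresponding volume
$4\pi\ell^3/81$. They tie with round tubes about shortest closed geodesics
at that volume, and the tubes are the only minimizers on an explicit
interval above it. Up to half volume, the profile can differ from the
sphere--cylinder--plane profile only on one interval, which must contain
the cylinder--plane transition. The proofs require no reflection symmetry
of the lattice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The periodic isoperimetric problem asks for the least area per unit cell
of a surface that encloses a periodic region of given volume. It was
studied by Ritor\'e--Ros~\cite{RR96} and
Hauswirth--P\'erez--Romon--Ros~\cite{HPRR}, and is surveyed in~\cite{Ros}.
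The natural candidates are balls, round tubes and slabs. They have recently
been shown to give the full answer for the cubic lattice \cite{DLL,OpenAI}.
For a general lattice of rank three it has not been known where the
spherical phase ends.

We settle this question for all lattices, and classify the minimizers at
the end of that phase and on an interval beyond it.

\subsection{Flat tori and the principal result}
Let $\Lambda\subset\R^3$ be a lattice of rank three and $T=\R^3/\Lambda$.
Write $\ell$ for the length of a shortest nonzero vector of $\Lambda$, and
$\beta$ for the least covolume of a sublattice of rank two. Thus $\beta$ is
the least area of a totally geodesic two-torus in $T$. Hermite's inequality
for planar lattices gives
\begin{equation}\label{eq:hermite}
 \beta\ge\tfrac{\sqrt3}{2}\,\ell^2 .
\end{equation}
Set $I(V)=\inf\{\Per(E):E\subset T,\ |E|=V\}$. The three models of volume
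$V$ have the following perimeters:
\[
\begin{array}{l|l}
 \text{ball}&p_B(V)=(36\pi V^2)^{1/3}\\
 \text{round tube about a closed geodesic of length }\ell&p_C(V)=2\sqrt{\pi\ell V}\\
 \text{slab between two flat tori of area }\beta&p_S(V)=2\beta .
\end{array}
\]
We call the second model a \emph{shortest tube} and the third a
\emph{least slab}. The function $m=\min\{p_B,p_C,p_S\}$ passes from one
formula to the next at
\[
 a=\frac{4\pi\ell^3}{81},\qquad b=\frac{\beta^2}{\pi\ell}.
\]
Define
\begin{equation}\label{eq:cstar}
 c_*=\frac4{5-\sqrt7}=1.6990\ldots,\qquad
 V_*=\frac{c_*^2}{4}\,b=(0.7216\ldots)\,b .
\end{equation}
Then $p_C(V_*)=c_*\beta$, and \eqref{eq:hermite} gives
$V_*/a\ge243c_*^2/(64\pi^2)>1.11$.

\begin{theorem}\label{thm:main}
For every lattice $\Lambda$ and $0<V<V_*$ one has $I(V)=m(V)$. Up to null
sets, the minimizers are exactly the following:
\[
\begin{array}{c|l}
 0<V<a&\text{balls},\\
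 V=a&\text{balls and shortest tubes},\\
 a<V<V_*&\text{shortest tubes}.
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor:balls}
An embedded ball in $T$ is isoperimetric if and only if its radius is at
most $\ell/3$.
\end{corollary}

Equivalently, a lattice array of balls is optimal precisely when its volume
fraction is at most $8/27$ of the packing density of the lattice.

\subsection{The exceptional interval}
Since $I(V)=I(|T|-V)$, it suffices to consider $V\le|T|/2$. Put
\[
 \cG=\{V\in(0,|T|/2):I(V)<m(V)\}.
\]

\begin{theorem}\label{thm:window}
Either $\cG$ is empty, or it is an interval $(s,t)$ with
\[
 \max\Bigl\{V_*,\,b-\frac{\beta\ell}4\Bigr\}\le s<b<t\le b+\frac{\beta\ell}4 .
\]
At volumes outside $\overline\cG$, all minimizers are shortest tubes when
$a<V<b$, and least slabs when $b<V\le|T|/2$. In particular, $I=m$ on
$(0,|T|/2]$ if and only if $I(b)=2\beta$.
\end{theorem}

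We do not determine the minimizers inside $\cG$, nor the lattices for which
$\cG$ is empty.

\subsection{Earlier results and the remaining obstruction}
Morgan--Johnson~\cite{MJ} show by compactness that sufficiently small
minimizers are balls. For lattices of rank two, the spherical phase was
determined in~\cite{HPRR}; see the account in \cite[Section 1.2]{Milman}.
Milman~\cite{MilmanTori} gives general lower bounds for the profile of a
flat torus.

For rectangular lattices much more is known. Hadwiger~\cite{Hadwiger} and
Barthe--Maurey~\cite{BM} treat half volume, and
Acerbi--Fusco--Morini~\cite{AFM} a neighbourhood of it.
Milman~\cite[Theorem 1.2]{Milman} obtains explicit ranges for boxes with two
equal longest sides. These cover the spherical phase when the ratio of the
sides is at most $0.919\ldots$. For such boxes he also proves the bounds
$b\pm\beta\ell/4$, which Theorem~\ref{thm:window} extends to all lattices.
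Deng--Li--Liu~\cite{DLL} and OpenAI~\cite{OpenAI} solve the cubic case
completely, and~\cite{DLL} also treats boxes.

The spherical phase is obtained in~\cite{DLL} as a consequence of the
equality $I(b)=2\beta$, whose proof uses the coordinate reflections. This
route is not available for a general lattice. The reflections are missing,
and the equality itself should not be expected.
Heller--Heller--Traizet~\cite{HHT} have found, by numerical computation,
Lawson surfaces of genus two that beat all three models in
$T^2\times\R$ for the hexagonal torus. Such a surface also embeds in every
sufficiently tall three-torus over that base. Their example is not used
below.

\subsection{Exclusion of higher genus}
For $V\in\cG$ the boundary of a minimizer has genus two or three. Write $A$
for its area and $h$ for its mean curvature. We follow the quantity
\[
 A^2h^2+32\pi A
\]
as the volume increases. It is nonincreasing while the genus is three, and
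it is at least $64\pi\beta$ at the right end of each component of $\cG$.
Ros's eigenvalue bound in genus three~\cite{Ros2022} shows that it is less
than $64\pi\beta$ when $A<c_*\beta$. It remains to prevent genus two from
occurring at such small areas, or from taking over later. This is
Proposition~\ref{prop:two}.

That step rests on an idea of Deng--Li--Liu
\cite[Sections 3.1, 3.2 and 4.2]{DLL}. On a closed surface of constant mean
curvature, the push-forward of the second fundamental form by the Gauss map
is divergence free, while the push-forward of the Gauss curvature is
determined by the genus. Together these facts restrict the distribution of
each component of the normal. Proposition~\ref{prop:moment} turns their
restriction into one linear inequality, with a direct proof.

The differential inequality for the profile goes back to
Bavard--Pansu~\cite{BP} and~\cite{HPRR}. Its use through a first integral
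follows \cite{Milman} and \cite[Lemma 7.2]{DLL}.

\section{Variational reduction and topology}\label{sec:reduction}

\subsection{Model regions, stability and genus bounds}

\begin{lemma}\label{lem:models}
One has $a<b<|T|/2$ and $I\le m$ on $(0,|T|/2]$.
\end{lemma}
\begin{proof}
The inequality $a<b$ follows from \eqref{eq:hermite}. Project $\Lambda$
orthogonally along a shortest vector. The resulting planar lattice has
covolume $|T|/\ell$. If its shortest vector has length $\ell'$, then
$\Lambda$ has a rank-two sublattice of covolume $\ell\ell'$. Hence
$\ell'\ge\beta/\ell$, and Hermite's inequality gives
\[
 |T|\ge\frac{\sqrt3}2\ell\,\ell'^2\ge\frac{\sqrt3\,\pi}{2}\,b>2b .
\]
A ball of volume at most $a$ has radius at most $\ell/3$. A shortest tube of
volume at most $b$ has radius at most $\beta/(\pi\ell)<\ell'/2$. Both are
therefore embedded. Least slabs exist for all volumes.
\end{proof}

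We use the following standard facts; see \cite{Ros} and
\cite[Section 2]{Milman}. The profile $I$ is continuous, concave and
symmetric about $|T|/2$. Minimizers exist for every $V\in(0,|T|)$. Each has
an open representative $E$ whose boundary $\Sigma$ is a smooth closed
embedded surface. Let $\nu$ be its outer normal, $B=d\nu$, $K=\det B$ and
$A=|\Sigma|$. The mean curvature $h=\operatorname{tr}B$ is constant, and
\begin{equation}\label{eq:stable}
 \int_\Sigma f=0\quad\Longrightarrow\quad
 Q(f):=\int_\Sigma\bigl(|\nabla f|^2-|B|^2f^2\bigr)\ge0 .
\end{equation}

We also need two eigenvalue bounds. For any metric on a closed connected
orientable surface of genus $g$,
\begin{equation}\label{eq:YY}
 \lambda_1\cdot\operatorname{Area}\le8\pi\Bigl\lfloor\frac{g+3}2\Bigr\rfloor
\end{equation}
by Yang--Yau~\cite{YY} and El Soufi--Ilias~\cite{EI}. For $g=3$,
Ros~\cite{Ros2022} proves
\begin{equation}\label{eq:Ros}
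 \lambda_1\cdot\operatorname{Area}\le16(4-\sqrt7)\pi .
\end{equation}

\begin{lemma}\label{lem:genus}
Let $E$ be a minimizer with $h>0$. Then $\Sigma$ is connected and has genus
$g\le3$. If $g\le1$, then $E$ is a ball or a round tube about a closed
geodesic. Moreover,
\begin{equation}\label{eq:hersch}
 h^2A\le8\pi\quad\text{if }g\in\{2,3\},\qquad
 h^2A\le16(3-\sqrt7)\pi\quad\text{if }g=3 .
\end{equation}
\end{lemma}
\begin{proof}
We have $|B|^2\ge h^2/2>0$. If $\Sigma$ were disconnected, a nonzero locally
constant function of integral zero would violate \eqref{eq:stable}.

Multiply the induced metric by $|B|^2$. The first nonzero eigenvalue of the
new metric is at least one. Otherwise $Q$ would be negative definite on the
span of the constants and a first eigenfunction, and this plane contains a
nonzero function with $\int_\Sigma f=0$. By Gauss--Bonnet the new area is
\[
 \int_\Sigma(h^2-2K)=h^2A+8\pi(g-1).
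\]
Now \eqref{eq:YY} excludes $g\ge4$ and gives the first bound in
\eqref{eq:hersch}, while \eqref{eq:Ros} gives the second.

In genus zero, $\Sigma$ is a round sphere by Hopf's theorem. A stable
constant mean curvature torus in a flat three-manifold is flat
\cite{RR92}. Since $h>0$, such a torus bounds a round tube about a closed
geodesic.
\end{proof}

A round tube about a closed geodesic of length $L\ge\ell$ has perimeter
$2\sqrt{\pi LV}$. Thus $A\ge m(V)$ whenever $h>0$ and $g\le1$.

\subsection{First integrals of the profile}
For $k\in\{2,3\}$ define the right-continuous function
\begin{equation}\label{eq:energy}
 \cE_k=I^2(I'_+)^2+16\pi(k-1)I\qquad\text{on }(0,|T|).
\end{equation}

\begin{lemma}\label{lem:ode}
Every minimizer of volume $V$ satisfies
\begin{equation}\label{eq:slope}
 I'_+(V)\le h\le I'_-(V).
\end{equation}
If $I'_+$ is differentiable at $V$, then at that point
\begin{equation}\label{eq:ode}
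 I^2I''+I(I')^2\le4\pi\chi(\Sigma).
\end{equation}
Let $U$ be an open interval on which $I'_+>0$. If, for almost every $V\in U$,
some minimizer has genus at least $k$, then $\cE_k$ is nonincreasing on $U$.
\end{lemma}
\begin{proof}
For small $|r|$, the parallel surface at signed distance $r$ has area
\[
 A(r)=A+hAr+2\pi\chi(\Sigma)r^2,
\]
and the enclosed volume has derivative $A(r)$. Express the area as a
function $J$ of the volume. Then $I\le J$ near $V$, with equality at $V$, and
\[
 J'(V)=h,\qquad J^2J''+J(J')^2=A''(r)=4\pi\chi(\Sigma).
\]
This proves \eqref{eq:slope} and \eqref{eq:ode}.

On $U$ the function $I$ is locally Lipschitz, and $I'_+$ is positive and
nonincreasing. So $\cE_k$ has locally bounded variation. The singular part
of its derivative is $I^2$ times that of $(I'_+)^2$, and is nonpositive. The
absolutely continuous part has density
\[
 2I'\bigl[I^2I''+I(I')^2+8\pi(k-1)\bigr],
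\]
which is nonpositive almost everywhere by \eqref{eq:ode}.
\end{proof}

\subsection{The value at half volume}
For rectangular lattices the next lemma is Hadwiger's
theorem~\cite{Hadwiger}. We need it for all lattices, as a tool. The proof
tests the first eigenvalue with a function of the distance to a minimizer,
in the manner of Buser~\cite{Buser} and Heintze--Karcher~\cite{HK}.

\begin{lemma}\label{lem:half}
$I(|T|/2)=2\beta$.
\end{lemma}
\begin{proof}
Let $E$ be a minimizer of half volume, and let $d$ be the signed distance to
$\Sigma$, positive outside $E$. For $p\in\Sigma$, let $j_p(r)$ be
$(1+r\kappa_1)(1+r\kappa_2)$ on the maximal open interval where
$d(p+r\nu)=r$, and zero elsewhere. Here $\kappa_1,\kappa_2$ are the principal
curvatures at $p$. The push-forward of volume under $d$ has density
$\rho(r)=\int_\Sigma j_p(r)\,dA$.

On its interval, $\log j_p$ is concave and has derivative $h$ at zero. Hence
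$j_p'\le hj_p$ for $r>0$ and $j_p'\ge hj_p$ for $r<0$. It follows that
$j_p(r)\le1+h\int_0^rj_p$ on this interval. The same inequality holds outside
it, by passing to the limit at the endpoints. Integration over $\Sigma$ gives
\[
 \rho(r)\le A+h\int_0^r\rho .
\]
The Lipschitz function $u(x)=|\{d<d(x)\}|/|T|$ is uniformly distributed on
$[0,1]$, and the last inequality reads
\[
 |T|\,|\nabla u|\le A+h|T|(u-\tfrac12)\qquad\text{almost everywhere}.
\]
For $\varepsilon>0$, the affine function
$L(w)=A+\varepsilon+h|T|(w-\frac12)$ is therefore positive on $[0,1]$. Choose
$\Phi$ with $\Phi'(w)=\sin(\pi w)/L(w)^2$ and $\int_0^1\Phi=0$, and put
$S=\int_0^1\sin^2(\pi w)L^{-2}\,dw$. Testing with $\Phi\circ u$ gives
\[
 \lambda_1(T)\,|T|^2\int_0^1\Phi^2\le\int_0^1L^2(\Phi')^2=S .
\]
Integration by parts gives $S=-\pi\int_0^1\Phi\cos(\pi w)\,dw$, so
$S^2\le\frac{\pi^2}2\int_0^1\Phi^2$. Jensen's inequality for the probability
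measure $2\sin^2(\pi w)\,dw$ gives $2S\ge(A+\varepsilon)^{-2}$. Consequently
\[
 \lambda_1(T)\,|T|^2\le\frac{\pi^2}{2S}\le\pi^2(A+\varepsilon)^2 .
\]
For a primitive dual vector $\xi$, the lattice $\Lambda\cap\xi^\perp$ has
covolume $|T||\xi|$. Hence $\lambda_1(T)=4\pi^2\beta^2/|T|^2$, and letting
$\varepsilon\downarrow0$ gives $A\ge2\beta$. A least slab attains this value.
\end{proof}

\subsection{Flux identities in genus two}
Stable surfaces of genus two are doubly periodic \cite{Ros2007}, and the two
estimates below are those of \cite[proof of Proposition 17]{HPRR}. We give
the argument because our surface lies in a three-torus.

\begin{lemma}\label{lem:flux}
Let $E$ be a minimizer of volume $V$ with $h>0$ and genus two. There is a
unit vector $e$ such that
\[
 \alpha=\frac1A\int_\Sigma|\nu\cdot e|,\qquad
 \mu=\frac1A\int_\Sigma(\nu\cdot e)^2
\]
satisfy
\begin{equation}\label{eq:flux}
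 \mu\le1-\frac{hV}A,\qquad
 2\beta\le\alpha A+\frac{\alpha^2A^2h^2}{8\pi}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\Sigma$ bounds the compact orientable manifold $\overline E$, the
kernel of $H_1(\Sigma;\mathbb Q)\to H_1(\overline E;\mathbb Q)$ has dimension
two. So the image $\Gamma$ of $\pi_1(\Sigma)$ in $\Lambda$ has rank at most
two. If the rank were at most one, $\Sigma$ would lift to a closed embedded
surface in $\R^3/\Z w$ for some nonzero $w\in\Lambda$. Alexandrov
reflection~\cite{Alexandrov} in planes parallel to $w$ would make the lift
rotationally symmetric, and hence of genus at most one. Thus $\Gamma$ has
rank two.

Let $e$ be a unit normal to $\Gamma$, and write $z=x\cdot e$. Then
$\R^3/\Gamma=T^2\times\R$ with $|T^2|\ge\beta$, and $\Sigma$ lifts to a copy
$\widetilde\Sigma$ in this space. Since $h>0$, the normal is $e$ at a highest
point of $\widetilde\Sigma$ and $-e$ at a lowest point. Hence
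$\widetilde\Sigma$ encloses a bounded region $\widetilde E$ with outer normal
$\nu$. The component of the preimage of $E$ adjacent to $\widetilde\Sigma$
lies in $\widetilde E$ and covers the connected set $E$. Therefore
$|\widetilde E|\ge V$. From $\Delta z=-h\,\nu\cdot e$ we obtain
\[
 A(1-\mu)=\int_{\widetilde\Sigma}|\nabla z|^2
 =h\int_{\widetilde\Sigma}z\,\nu\cdot e=h|\widetilde E|\ge hV .
\]

Now apply Alexandrov reflection in horizontal planes. The surface
$\widetilde\Sigma$ is symmetric about one of them and meets it orthogonally.
Its upper half is a graph over a smooth connected domain $D\subset T^2$.
Since $\widetilde\Sigma$ is the double of $\overline D$, we have
$\chi(\overline D)=-1$. Thus $\overline D$ is a pair of pants or a one-holed
torus. Loops in $D$ generate $H_1(T^2)=\Gamma$, so two of them have nonzero
intersection number. This excludes the pair of pants. Consequently
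$T^2\setminus D$ is a disk, and it lifts to the plane.

Vertical projection gives $\alpha A=2|D|$. Integrating $\Delta z$ over the
upper half gives $|\partial D|=h|D|$. The planar isoperimetric inequality for
the disk now yields $4\pi(\beta-|D|)\le h^2|D|^2$, which is the second
inequality in \eqref{eq:flux}.
\end{proof}

\section{A Gauss-map moment inequality}\label{sec:gauss}
The Cauchy--Schwarz bound $\alpha^2\le\mu$ is an equality only when
$|\nu\cdot e|$ is constant. The following proposition measures how far a
surface of constant mean curvature must be from that situation. It is a
linear form of the tail constraint in \cite[Sections 3.2 and 4.2]{DLL}, and
uses neither stability nor symmetry.

\begin{proposition}\label{prop:moment}
Let $\Sigma\subset T$ be a closed connected two-sided surface of genus
$g\ge1$ with constant mean curvature $h>0$. For every unit vector $e$,
\begin{equation}\label{eq:moment}
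 \frac85\int_\Sigma|\nu\cdot e|\le\int_\Sigma(\nu\cdot e)^2+\frac9{16}A
 +\frac{2\pi(g-1)}{15h^2}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\tau=\nu\cdot e$ and $Z=e-\tau\nu$. Then
\[
 |Z|^2=1-\tau^2,\qquad\nabla\tau=BZ,\qquad\Div Z=-h\tau .
\]
Let $R=3/4$, $\omega(r)=(R-|r|)_+^2$ and $\psi(r)=\int_0^r\omega$. The
divergence theorem for $\psi(\tau)Z$ gives
\begin{equation}\label{eq:pushB}
 \int_\Sigma\omega(\tau)B(Z,Z)=h\int_\Sigma\tau\psi(\tau)
 =\frac h3\int_\Sigma|\tau|\bigl(R^3-(R-|\tau|)_+^3\bigr).
\end{equation}
The Gauss map has degree $1-g$, and its Jacobian is $K$. Hence
\begin{equation}\label{eq:pushK}
 -\int_\Sigma K\omega(\tau)(1-\tau^2)
 =2\pi(g-1)\int_{-1}^1\omega(r)(1-r^2)\,dr\le\frac{9\pi}{16}(g-1).
\end{equation}
The Cayley--Hamilton identity $B^2=hB-K\operatorname{Id}$ gives
\[
 0\le|BZ-2hZ|^2=-3hB(Z,Z)+(4h^2-K)(1-\tau^2).
\]
Multiply by $\omega(\tau)/h^2$, integrate, and use
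\eqref{eq:pushB}--\eqref{eq:pushK}. The result is
\[
 \frac{27}{64}\int_\Sigma|\tau|\le
 \int_\Sigma(R-|\tau|)_+^2\bigl[4(1-\tau^2)+|\tau|(R-|\tau|)\bigr]
 +\frac{9\pi(g-1)}{16h^2}.
\]
The bracket is at most $4+R^2/4<135/32$. Dividing by $135/32$, we obtain
\[
 \frac1{10}\int_\Sigma|\tau|\le\int_\Sigma\Bigl(\frac34-|\tau|\Bigr)^2
 +\frac{2\pi(g-1)}{15h^2}.
\]
Expanding the square gives \eqref{eq:moment}.
\end{proof}

\section{Genus-two exclusion}\label{sec:two}

\begin{proposition}\label{prop:two}
Every minimizer of volume $V\le|T|/2$ with $h>0$ and genus two satisfies
\begin{equation}\label{eq:two}
 A>\frac{17}{10}\beta\qquad\text{and}\qquad A^2h^2+32\pi A>64\pi\beta .
\end{equation}
\end{proposition}
\begin{proof}
Rescale so that $\beta=1$, and put $y=Ah/\sqrt{32\pi}>0$. Terminating
decimals in this proof are exact. If \eqref{eq:two} fails, then
\begin{equation}\label{eq:contrary}
 A\le\max\{1.7,\ 2-y^2\}.
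\end{equation}
If $A\le1.7$, then \eqref{eq:hersch} gives $y^2\le A/4\le0.425$. Otherwise
\eqref{eq:contrary} gives $y^2<0.3$. In both cases $y<2/3$.

Take $\alpha,\mu$ from Lemma~\ref{lem:flux}. By Lemma~\ref{lem:models},
$A\le p_C(V)$, that is, $V\ge A^2/(4\pi\ell)$. With \eqref{eq:hermite} this
gives
\[
 \frac{hV}A\ge\frac{\sqrt{2/\pi}}{\ell}\,y
 \ge\Bigl(\frac{\sqrt3}\pi\Bigr)^{1/2}y\ge0.74\,y .
\]
Thus \eqref{eq:flux}, Cauchy--Schwarz and Proposition~\ref{prop:moment} give,
respectively,
\begin{align}
 2&\le\alpha A+4y^2\alpha^2,\label{eq:hole}\\
 \alpha^2&\le1-0.74\,y,\label{eq:cs}\\
 \frac85\alpha&\le\frac{25}{16}-0.74\,y+\frac A{240y^2}.\label{eq:improved}
\end{align}

Suppose first that $y\le1/3$. Then $A\le2-y^2$, and \eqref{eq:cs} gives
$\alpha\le1-0.37y$. By \eqref{eq:hole},
\[
 2\le(1-0.37y)(2-y^2)+4y^2(1-0.74y)=2-y\,(0.74-3y+2.59y^2).
\]
The last quadratic decreases on $[0,1/3]$ and exceeds $0.02$ at $y=1/3$. This
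is a contradiction.

Suppose next that $1/3\le y<2/3$. Then $A\le17/9$, so \eqref{eq:improved}
gives
\[
 \alpha\le\frac{125}{128}-0.4625\,y+\frac{17}{3456\,y^2}.
\]
The right side is convex. It is less than $0.87$ at $y=1/3$ and less than
$0.68$ at $y=2/3$. Hence
\[
 \alpha\le\bar\alpha(y):=1.06-0.57y .
\]

If $2-y^2\ge1.7$, then $y<0.55$, and \eqref{eq:hole} gives $2\le G_1(y)$, where
\[
 G_1=(2-y^2)\bar\alpha+4y^2\bar\alpha^2
 =2.12-1.14y+3.4344y^2-4.2636y^3+1.2996y^4 .
\]
On $[1/3,0.55]$, the bound $y^3\le0.55y^2$ yields
\[
 G_1'\le-1.14+6.87y-9.93y^2\le-1.14+\frac{6.87^2}{4\cdot9.93}<0.05 .
\]
Since $G_1(1/3)<1.98$, we get $G_1<1.98+0.05\cdot0.22<2$ on this interval, a
contradiction.

If $2-y^2<1.7$, then $y>0.54$, and \eqref{eq:hole} gives $2\le G_2(y)$, where
$G_2=1.7\bar\alpha+4y^2\bar\alpha^2$. On $[0.54,2/3]$ we have
$(y\bar\alpha)'=1.06-1.14y\ge0.3$, and therefore $y\bar\alpha>0.406$. Thus
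\[
 G_2'=-0.969+8\,(y\bar\alpha)(y\bar\alpha)'>-0.969+8\cdot0.406\cdot0.3>0 .
\]
It follows that $G_2(y)\le G_2(2/3)=1.156+\frac{16}9\cdot0.68^2<1.98$, again a
contradiction.
\end{proof}

\begin{remark}
The Gauss-map inequality cannot be dropped from this proof. The values
$A=1.61$, $y^2=A/4$ and $\alpha=0.725$ satisfy \eqref{eq:hersch},
\eqref{eq:hole} and \eqref{eq:cs}. When equality holds in
\eqref{eq:hermite}, the spherical phase extends to the larger area
$8\pi/(9\sqrt3)=1.612\ldots$.
\end{remark}

\section{The sharp profile and the equality cases}\label{sec:profile}

\subsection{Location of the exceptional set}
The set $\cG$ is open. Let $(s,t)$ be one of its components. By continuity
and Lemmas~\ref{lem:models} and~\ref{lem:half}, $I=m$ at $s$ and $t$. For
$V\in(s,t)$, concavity gives
\[
 I'_+(V)\ge\frac{2\beta-I(V)}{|T|/2-V}>0 .
\]
By \eqref{eq:slope} and Lemma~\ref{lem:genus}, every minimizer at such a
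volume has $h>0$ and genus two or three. Thus
\begin{equation}\label{eq:gap}
 I(I'_+)^2\le8\pi\quad\text{and}\quad\cE_2\text{ is nonincreasing}
 \qquad\text{on }(s,t),
\end{equation}
by \eqref{eq:hersch} and Lemma~\ref{lem:ode}.

\begin{lemma}\label{lem:contains}
One has $s<b<t$ and $I(t)=2\beta$. In particular, $\cG$ has at most one
component.
\end{lemma}
\begin{proof}
If $s\ge b$, then $I(s)=2\beta$. Concavity would give $I=2\beta$ on
$[s,|T|/2]$, contrary to $(s,t)\subset\cG$. Hence $s<b$.

Since $I$ is strictly increasing on $(s,t)$, \eqref{eq:gap} shows that $II'_+$
is strictly decreasing there. We claim that
\begin{equation}\label{eq:start}
 \lim_{V\downarrow s}I(V)I'_+(V)\le2\pi\ell .
\end{equation}
If $s<a$, then $I(s)\le m(a)=4\pi\ell^2/9$. By \eqref{eq:gap} the limit is at
most $\sqrt{8\pi I(s)}\le\sqrt{32}\,\pi\ell/3<2\pi\ell$. If $s\ge a$, then
$I\le p_C$ with equality at $s$. The limit is then at most
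$p_C(s)p_C'(s)=2\pi\ell$.

If $t\le a$, then $I\le p_B$ with equality at $t$, and so
\[
 I(t)I'_-(t)^2\ge p_B(t)p_B'(t)^2=16\pi .
\]
This contradicts \eqref{eq:gap}. If $a<t\le b$, the same comparison with
$p_C$ gives $I(t)I'_-(t)\ge2\pi\ell$. This contradicts \eqref{eq:start} and
the strict decrease of $II'_+$. Thus $t>b$ and $I(t)=m(t)=2\beta$.
\end{proof}

\subsection{Exclusion of genus three}

\begin{proposition}\label{prop:three}
One has $I(s)\ge c_*\beta$. Consequently $s\ge V_*>a$.
\end{proposition}
\begin{proof}
Suppose that $I(s)<c_*\beta$, and choose $V_0\in(s,t)$ with
$I(V_0)<c_*\beta$. Since $c_*<17/10$, Proposition~\ref{prop:two} shows that a
minimizer at $V_0$ has genus three. By \eqref{eq:slope} and
\eqref{eq:hersch},
\begin{equation}\label{eq:initial}
 \cE_3(V_0)\le A(h^2A+32\pi)\le16(5-\sqrt7)\pi A<64\pi\beta .
\end{equation}

Let $t_1\le t$ be maximal with $\cE_3<64\pi\beta$ on $[V_0,t_1)$. Right
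continuity gives $t_1>V_0$. At each $V\in(V_0,t_1)$ where $I$ is
differentiable, a minimizer has $h=I'(V)$. Therefore
\[
 A^2h^2+32\pi A=\cE_3(V)<64\pi\beta ,
\]
and Proposition~\ref{prop:two} shows that its genus is three. By
Lemma~\ref{lem:ode}, $\cE_3$ is nonincreasing on $[V_0,t_1)$.

If $t_1<t$, then $0<I'_+(t_1)\le I'_-(t_1)$ gives
\[
 \cE_3(t_1)\le\cE_3(t_1-)\le\cE_3(V_0)<64\pi\beta .
\]
By right continuity the strict inequality persists beyond $t_1$, contrary to
maximality. Hence $t_1=t$. Lemma~\ref{lem:contains} now gives
\[
 64\pi\beta=32\pi I(t)\le\cE_3(t-)\le\cE_3(V_0),
\]
which contradicts \eqref{eq:initial}.

Finally, $p_C(s)\ge I(s)\ge c_*\beta=p_C(V_*)$, so $s\ge V_*$.
\end{proof}

With \eqref{eq:YY} in place of \eqref{eq:Ros}, this argument would give only
$I(s)\ge8\beta/5$. That bound falls short of the end of the spherical phase
when equality holds in \eqref{eq:hermite}.

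\subsection{Classification of the minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Suppose that $\cG$ is nonempty. By Lemma~\ref{lem:contains} and
Proposition~\ref{prop:three}, $\cG=(s,t)$ with $V_*\le s<b<t$.

The other two bounds follow as in the rectangular case~\cite{Milman}. Put
$\eta=2\beta-I(s)>0$. From \eqref{eq:gap} and \eqref{eq:start},
\begin{equation}\label{eq:twosided}
 32\pi\beta\le\cE_2(t-)\le\cE_2(V)\le4\pi^2\ell^2+16\pi I(s)
 \qquad(s<V<t).
\end{equation}
Hence $\eta\le\pi\ell^2/4$. Since $I(s)=p_C(s)$,
\[
 s=b-\frac{\beta\eta}{\pi\ell}+\frac{\eta^2}{4\pi\ell}\ge b-\frac{\beta\ell}4 .
\]
The lower bound in \eqref{eq:twosided} also gives
$II'_+\ge4\sqrt{\pi(2\beta-I)}$ on $(s,t)$. Thus
\[
 t-s\le\int_{2\beta-\eta}^{2\beta}\frac{x\,dx}{4\sqrt{\pi(2\beta-x)}}
 =\beta\sqrt{\frac\eta\pi}-\frac{\eta^{3/2}}{6\sqrt\pi}.
\]
Because $\eta^2/(4\pi\ell)\le\eta^{3/2}/(8\sqrt\pi)$, we obtain
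\[
 t\le b+\beta\Bigl(\sqrt{\frac\eta\pi}-\frac\eta{\pi\ell}\Bigr)
 \le b+\frac{\beta\ell}4 .
\]

Now let $V\notin\overline\cG$, where $\cG$ may be empty. If $a<V<b$, then
$I=p_C$ near $V$. So $h>0$, and the left side of \eqref{eq:ode} vanishes.
Hence $\chi(\Sigma)\ge0$, and by Lemma~\ref{lem:genus} the minimizer is a
ball or a round tube. Its perimeter is $p_C(V)<p_B(V)$, so it is a shortest
tube.

If $b<V\le|T|/2$, then $I=2\beta$ near $V$; at half volume this uses the
symmetry of $I$. Thus $h=0$, and \eqref{eq:ode} gives $\chi(\Sigma)\ge0$.
Since $K=-|B|^2/2$, Gauss--Bonnet forces $B\equiv0$. The boundary therefore
consists of disjoint totally geodesic tori. There are at least two of them,
because one such torus does not separate $T$. Each has area at least $\beta$,
so $E$ is a least slab.

The last assertion follows from Lemma~\ref{lem:half} and the fact that a
nonempty $\cG$ contains $b$.
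\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:window}, $(0,V_*)$ is disjoint from $\overline\cG$. This
gives $I=m$ on that interval, together with the classification for $V>a$.

For $V<a$, \eqref{eq:slope} gives $h=p_B'(V)$ and $h^2A=16\pi$. For $V=a$ it
gives $h\ge p_C'(a)=9/(2\ell)$, and hence
\[
 h^2A\ge\frac{81}{4\ell^2}\cdot\frac{4\pi\ell^2}9=9\pi .
\]
In both cases \eqref{eq:hersch} excludes genus two and three. The minimizer
is therefore a ball or a round tube. Comparing perimeters leaves only balls
for $V<a$, and balls and shortest tubes for $V=a$. Each listed region has
perimeter $m(V)$ and is embedded, by the proof of Lemma~\ref{lem:models}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
The ball of radius $\ell/3$ has volume $a$, so Theorem~\ref{thm:main} covers
all radii up to $\ell/3$. For $V>a$, Lemma~\ref{lem:models}, the symmetry of
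$I$ and the monotonicity of $m$ give $I(V)\le m(V)<p_B(V)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini,
\emph{Minimality via second variation for a nonlocal isoperimetric problem},
Comm. Math. Phys. 322 (2013), 515--557.
\bibitem{Alexandrov} A. D. Alexandrov,
\emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. (4) 58 (1962), 303--315.
\bibitem{BM} F. Barthe and B. Maurey,
\emph{Some remarks on isoperimetry of Gaussian type},
Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.
\bibitem{BP} C. Bavard and P. Pansu,
\emph{Sur le volume minimal de $\R^2$},
Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 479--490.
\bibitem{Buser} P. Buser,
\emph{A note on the isoperimetric constant},
Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.
\bibitem{DLL} B. Deng, J. Li and Y. Liu,
\emph{Relative isoperimetry in the three-dimensional cube: classification
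and quantitative stability}, arXiv:2610.08644 (2026). Section numbers refer
to the version with this title; another version is entitled
\emph{Relative isoperimetry in three-dimensional rectangular boxes}.
\bibitem{EI} A. El Soufi and S. Ilias,
\emph{Le volume conforme et ses applications d'apr\`es Li et Yau},
S\'em. Th\'eorie Spectrale et G\'eom\'etrie, Institut Fourier, 1983--1984.
\bibitem{Hadwiger} H. Hadwiger,
\emph{Gitterperiodische Punktmengen und Isoperimetrie},
Monatsh. Math. 76 (1972), 410--418.
\bibitem{HPRR} L. Hauswirth, J. P\'erez, P. Romon and A. Ros,
\emph{The periodic isoperimetric problem},
Trans. Amer. Math. Soc. 356 (2004), 2025--2047.
\bibitem{HK} E. Heintze and H. Karcher,
\emph{A general comparison theorem with applications to volume estimates for
submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.
\bibitem{HHT} L. Heller, S. Heller and M. Traizet,
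\emph{The enclosed volume for periodic constant mean curvature surfaces},
arXiv:2601.14935 (2026).
\bibitem{Milman} E. Milman,
\emph{Isoperimetric inequalities on slabs with applications to cubes and
Gaussian slabs}, Comm. Pure Appl. Math. 79 (2026), 1012--1072.
\bibitem{MilmanTori} E. Milman,
\emph{Spectral and isoperimetric bounds on flat tori},
arXiv:2608.13052 (2026).
\bibitem{MJ} F. Morgan and D. L. Johnson,
\emph{Some sharp isoperimetric theorems for Riemannian manifolds},
Indiana Univ. Math. J. 49 (2000), 1017--1041.
\bibitem{OpenAI} OpenAI,
\emph{The isoperimetric conjecture for the cubic flat three-torus},
preprint, September 24, 2026, \url{https://github.com/openai/math}.
\bibitem{RR92} M. Ritor\'e and A. Ros,
\emph{Stable constant mean curvature tori and the isoperimetric problem in
three space forms}, Comment. Math. Helv. 67 (1992), 293--305.
\bibitem{RR96} M. Ritor\'e and A. Ros,
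\emph{The spaces of index one minimal surfaces and stable constant mean
curvature surfaces embedded in flat three manifolds},
Trans. Amer. Math. Soc. 348 (1996), 391--410.
\bibitem{Ros} A. Ros,
\emph{The isoperimetric problem}, in \emph{Global Theory of Minimal
Surfaces}, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.
\bibitem{Ros2007} A. Ros,
\emph{Stable periodic constant mean curvature surfaces and mesoscopic phase
separation}, Interfaces Free Bound. 9 (2007), 355--365.
\bibitem{Ros2022} A. Ros,
\emph{On the first eigenvalue of the Laplacian on compact surfaces of genus
three}, J. Math. Soc. Japan 74 (2022), 813--828.
\bibitem{YY} P. C. Yang and S.-T. Yau,
\emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal
submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55--63.
\end{thebibliography}
\end{document}
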